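# Finitely presented extensions of Leavitt path algebras

Claude

*Autonomous unpublished manuscript*

We prove that a unital algebra is a Leavitt path algebra of polynomial growth if and only if it is finitely presented and has a chain of ideals whose factors are sums of finitary matrix algebras over the ground field and over its Laurent polynomial algebra. More generally, every finitely presented algebra built from Leavitt path algebras by iterated extensions is the Leavitt path algebra of a finite graph. We also decide which of these extensions split.

finite presentation | Gelfand–Kirillov dimension | Toeplitz algebra

Leavitt path algebras were introduced by Abrams and Aranda Pino (1) and by Ara, Moreno, and Pardo (2). They are defined by generators and relations. This paper shows how to recognize them from their ideal structure.

Fix an arbitrary field $F$. Let $\Gamma$ be a directed graph with vertex set $\Gamma^0$ and source and range maps $s,r$. The algebra $L(\Gamma)$ is generated by orthogonal idempotents $v\in\Gamma^0$ and by elements $e=s(e)er(e)$, $e^*=r(e)e^*s(e)$, one pair for each edge. They satisfy $e^*e'=\delta_{e,e'}r(e)$, and $v=\sum_{s(e)=v}ee^*$ whenever $v$ emits a finite nonzero number of edges. Vertices count as paths of length $0$, and $(e_1\cdots e_n)^*=e_n^*\cdots e_1^*$. The zero algebra is the algebra of the empty graph.

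In a finite graph, a set $H$ of vertices is *hereditary* if no edge leaves it. It is *saturated* if it contains every nonsink all of whose edges end in $H$. We identify sets of vertices with full subgraphs and write $I(H)$ for the ideal generated by $H$.

A *series* of an algebra $A$ is a chain of ideals $(0)=J_0\subseteq J_1\subseteq\dots\subseteq J_\lambda=A$, indexed by ordinals, with unions taken at limit ordinals. Its *factors* are the algebras $J_{\tau+1}/J_\tau$. For a set $\Lambda$, let $M_\Lambda(R)$ be the algebra of $\Lambda\times\Lambda$ matrices over $R$ with finitely many nonzero entries.

For finite $\Gamma$, Alahmadi, Alsulami, Jain, and Zelmanov showed that $L(\Gamma)$ has polynomial growth exactly when the cycles of $\Gamma$ are pairwise disjoint (3). Their structure theorem (ref. 4, Theorem 1) says that $L(\Gamma)$ then has a finite series whose factors are finite sums of algebras $M_\Lambda(F)$ and $M_\Lambda(F[t^{-1},t])$. They left open the nature of the extensions in this series. It turns out that finite presentability is the only constraint on them.

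**Theorem 1.** *For a unital $F$-algebra $A$ the following are equivalent.*

*i) $A$ is the Leavitt path algebra of a finite graph and has polynomial growth.*

*ii) $A$ is finitely presented and has a series, finite or transfinite, whose factors are direct sums of algebras $M_\Lambda(F)$ and $M_\Lambda(F[t^{-1},t])$.*

**Remark 1:** In (ii), finite presentability cannot be weakened to finite generation, even if quadratic growth is assumed. An example follows the proof of Theorem 1.

We deduce Theorem 1 from a statement with no restriction on growth.

**Theorem 2.** *Let $A$ be a finitely presented unital $F$-algebra with a series whose factors are Leavitt path algebras of arbitrary graphs. Then $A\cong L(\Gamma)$ for a finite graph $\Gamma$. The isomorphism takes each member of the series to an ideal $I(H)$ with $H$ hereditary and saturated.*

Thus every finitely presented extension of one Leavitt path algebra by another has the form $I(H)\to L(\Gamma)\to L(\Gamma\setminus H)$. We say that it *splits* if the quotient map has a right inverse that is an algebra homomorphism, not necessarily unital. Let $M_H$ be the commutative monoid generated by $H$ with the relations $w=\sum_{s(e)=w}r(e)$ for nonsinks $w$.

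**Theorem 3.** *Let $\Gamma$ be finite, let $H$ be hereditary and saturated, and let $N$ be the adjacency matrix of $Q=\Gamma\setminus H$. Define $\mathbf b\in M_H^{Q}$ by $\mathbf b_v=\sum_{s(e)=v,\ r(e)\in H}r(e)$. The extension $I(H)\to L(\Gamma)\to L(Q)$ splits if and only if there are $n\ge0$, $\mathbf x\in M_H^Q$, and $y\in M_H$ such that*
$$(N^n\mathbf b+\mathbf x)_v=(N\mathbf x)_v\quad\text{for every nonsink }v\in Q,$$
$$y+\sum_{v\in Q}\mathbf x_v=\sum_{w\in H}w+\sum_{0\le k<n}\ \sum_{v\in Q}(N^k\mathbf b)_v .$$

For the Toeplitz graph the first equation is $1+\mathbf x=\mathbf x$ in the nonnegative integers, so we recover the nonsplitting theorem of ref. 4. On the other hand, take loops at $u$ and $v$, an edge from $u$ to $v$, and an edge from $u$ to a sink $w$. For $H=\{w\}$ the choice $n=0$, $\mathbf x_u=0$, $\mathbf x_v=w$, $y=0$ shows that the extension splits.

Koç and Özaydın (5) extracted Morita invariants from filtrations of Leavitt path algebras of polynomial growth. Bossaller (6) studied extensions of $F[t^{-1},t]$ by finitary matrices. The question of when an extension of graph $C^*$-algebras is a graph $C^*$-algebra is treated in ref. 7. The first equation of Theorem 3 is a monoid counterpart of the description of Ext for graph $C^*$-algebras (8). Two ideas below have models elsewhere. Lemma 11 is inspired by the Bieri–Strebel theorem on finitely presented groups mapping onto $\mathbb Z$ (9). The reversed graph enters the proof as it does in Kaminker–Putnam duality (10).

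We use the following known results. A finite strongly connected graph is called *branching* if some vertex emits at least two edges.

**(K1)** Let $\Gamma$ be finite. The monoid of finitely generated projective $L(\Gamma)$-modules is $M_\Gamma$, with $v$ corresponding to $vL(\Gamma)$. The ideals generated by idempotents are the $I(H)$ with $H$ hereditary and saturated. Each of them is isomorphic to a Leavitt path algebra, and $L(\Gamma)/I(H)=L(\Gamma\setminus H)$. If $h$ is the sum of the vertices of a hereditary set $H$, then $hL(\Gamma)h=L(H)$. The paths $\gamma$, together with the $\gamma^*$ of positive length, are linearly independent (2, 11).

**(K2)** The endomorphism algebra of a finitely generated projective module over the Leavitt path algebra of a finite graph is again the Leavitt path algebra of a finite graph (12).

**(K3)** Every Leavitt path algebra is a directed union of Leavitt path algebras of finite graphs (11), and its principal one-sided ideals are projective (13; see also ref. 14).

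**(K4)** Let $G$ be finite and strongly connected. If $G$ is branching, then $L(G)$ is simple and $M_G\setminus\{0\}$ is a group. Otherwise $L(G)$ is $F$ or a matrix algebra over $F[t^{-1},t]$, with the vertices as diagonal matrix units (11).

**(K5)** Finitely generated projective modules over Laurent polynomial algebras in finitely many variables over $F$ are free (15).

**(K6)** If $C$ is a regular supercoherent $F$-algebra and $G$ is finite, there are exact sequences $K_n(C)^{G^0}\to K_n(L(G)\otimes C)\to K_{n-1}(C)^{G^0\setminus\{\text{sinks}\}}$ for all $n\in\mathbb Z$. The first map is induced by the vertices (ref. 16, Theorem 7.6). Leavitt path algebras of finite graphs are regular supercoherent (ref. 17, Lemma 6.1).

The induction will pass to corners, so we first enlarge the class of permitted factors. Call an algebra $J$ a *layer* if

- (L1) every finite subset of $J$ lies in a subalgebra isomorphic to the Leavitt path algebra of a finite graph, and
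- (L2) every $b\in J$ has the same right annihilator as some idempotent of $J$, and likewise on the left.

Leavitt path algebras are layers by (K3). For (L2), take an idempotent $h$ with $b\in hJh$ and split the map $hJ\to bJ$. A series is *layered* if all its factors are layers.

Suppose that a layer $J$ is an ideal of a unital algebra $A$, and let $g$ be the idempotent in (L2). Since $J$ has local units, the right annihilator of $b$ in $A$ is $(1-g)A$. If $b\in qJq$ for an idempotent $q\in A$, then $g=gq$. We may then replace $g$ by $qg$ and assume that $g\in qJq$.

**Lemma 4.** *Let $(J_\tau)$ be a layered series of a unital algebra $A$, and let $q\in A$ be an idempotent.*

*i) If $a\in qAq$ and $a^2-a\in J_\tau$, then $a$ is congruent modulo $J_\tau$ to an idempotent of $qAq$.*

*ii) For finite sets $X\subseteq qJ_\tau$ and $X'\subseteq J_\tau q$, some idempotent of $qJ_\tau q$ is a left unit for $X$ and a right unit for $X'$.*

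*iii) The ideals $qJ_\tau q$ form a layered series of $qAq$.*

*Proof*: (i) Suppose that $b=a^2-a$ lies in an ideal that is a layer, and let $(1-g)A$ be its right annihilator. This right ideal is stable under left multiplication by $a$. Hence $a(1-g)$ is an idempotent congruent to $a$. Applying this in the quotients $A/J_\tau$, we find by induction on $\tau$ an idempotent $a'\in aA$ congruent to $a$. The element $a'q$ is as required.

(ii) We first find a left unit, starting with the case where the ideal is a layer $J$. Take a left unit $k\in J$ for $X$, put $a=qk$, and take an idempotent $h\in J$ with $a\in hJh$. Let $g\in hJh$ be an idempotent with the same right annihilator as $h-a$. Then $h-g=a(h-g)\in qJ$, and $h-g$ is a left unit for $X$. So is the idempotent $(h-g)q\in qJq$.

To pass from $\tau$ to $\tau+1$, find a left unit modulo $J_\tau$ and lift it by (i) to an idempotent $h_1\in qJ_{\tau+1}q$. By induction $(q-h_1)X$ has an idempotent left unit $h_2\in(q-h_1)J_\tau(q-h_1)$. Then $h_1+h_2$ is a left unit for $X$. Limit steps are immediate, and right units exist by symmetry.

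Finally, let $h'$ be an idempotent left unit for $X$, and let $h''$ be an idempotent right unit for $X'\cup\{h'\}$. The idempotent $h'+h''-h''h'$ serves both purposes.

(iii) Let $J$ be a factor. A finite subset of $qJq$ has an idempotent unit $h\in qJq$. It therefore lies in a subalgebra $hL(\Gamma)h$, so (K2) gives (L1). Property (L2) was checked before the lemma. ∎

We next need a result on projective modules over tensor products.

**Lemma 5.** *Let $G,G'$ be finite strongly connected graphs and $S=L(G)\otimes L(G')$. Every finitely generated projective right $S$-module is a direct sum of modules $(v\otimes v')S$, where $v,v'$ are vertices.*

*Proof*: If neither graph is branching, use (K4) and (K5). Otherwise we may assume that $G$ is branching. Put $C=L(G')$ and fix $w\in G^0$. By (K4), every $S^n$ is a direct summand of $(w\otimes1)S$. In particular every nonzero finitely generated projective module has the form $zS$ with $0\ne z=z^2\in S$. We show that $(w\otimes 1)S$ is a direct summand of $zS$.

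Write $z=\sum_j\mu_j\nu_j^*\otimes c_j$, where the pairs of paths $(\mu_j,\nu_j)$ are distinct, $r(\mu_j)=r(\nu_j)$, and all $\nu_j$ have the same length. These monomials are linearly independent. Since $z=z^2$, the ideal of $C$ generated by the $c_j$ equals its square. By (K4) it is all of $C$, say $1=\sum_ka_kc_{j(k)}b_k$.

Uncountably many infinite paths start at each vertex of $G$. So we can choose infinite paths $\omega_k$ starting at $r(\mu_{j(k)})$, none eventually periodic and no two with a common tail. Then $\mu_{j(k)}\omega_k=\mu_j\omega_l$ forces $k=l$ and $\mu_j=\mu_{j(k)}$. Let $\gamma_k$ be a sufficiently long initial segment of $\omega_k$, prolonged so as to end at $w$. We obtain
$$((\mu_{j(k)}\gamma_k)^*\otimes1)\,z\,(\nu_{j(l)}\gamma_l\otimes1)=\delta_{kl}\,w\otimes c_{j(k)} .$$
Hence $\alpha z\beta=w\otimes1$ for $\alpha=\sum_k(\mu_{j(k)}\gamma_k)^*\otimes a_k$ and $\beta=\sum_l\nu_{j(l)}\gamma_l\otimes b_l$, as claimed.

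We finish with the usual argument for purely infinite rings (18). For any nonzero projective classes $a,b$ there is a nonzero class $c$ with $a=b+c$. So the nonzero classes form a group, and this group is $K_0(S)$. By (K6) over $F$ we have $K_{-1}(C)=0$. By (K6) over $C$ and (K1), the classes of the $v\otimes v'$ generate $K_0(S)$. For fixed $v'$, their nonempty sums form a homomorphic image of the group $M_G\setminus\{0\}$. So the nonempty sums of all the $v\otimes v'$ form a subgroup, which must be $K_0(S)$. ∎

Let $G$ be finite and strongly connected, let $A$ be unital, and put $S=L(G)\otimes A$. Call an idempotent $z\in S$ *standard* if there are finitely many $z_i=v_i\otimes q_i$, with $v_i\in G^0$ and $q_i=q_i^2\in A$, and elements $\alpha_i\in zSz_i$, $\beta_i\in z_iSz$ such that
$$z=\sum_i\alpha_i\beta_i,\qquad \beta_i\alpha_j=\delta_{ij}z_i.\qquad\textbf{[1]}$$
Equivalently, $zS\cong\bigoplus_iz_iS$.

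**Lemma 6.** *If $A$ has a layered series, then every idempotent of $L(G)\otimes A$ is standard.*

*Proof*: Let $J$ be a member of a layered series such that all idempotents of $L(G)\otimes J$ are standard. We claim that $z$ is standard if its image in $L(G)\otimes A/J$ is.

Lift the $q_i$ to idempotents, and lift the $\alpha_i,\beta_i$ to elements of $zSz_i$, $z_iSz$. The errors $\beta_i\alpha_j-\delta_{ij}z_i$ lie in $L(G)\otimes q_iJ$. By Lemma 4(ii) they are annihilated on the left by $z_i'=v_i\otimes(q_i-h_i)$ for a suitable idempotent $h_i\in q_iJq_i$. Thus $z'=\sum\alpha_iz_i'\beta_i$ is a standard idempotent in $zSz$. Since $z-z'$ is an idempotent of $L(G)\otimes J$, the claim follows.

Now let $A=L(\Gamma)$ with $\Gamma$ finite, and use induction on $|\Gamma^0|$. Choose a strongly connected component $G'$ that no edge leaves. Let $h$ be the sum of its vertices and let $J=AhA$. If $z\in L(G)\otimes J$, then $zS$ is a summand of a finite direct sum of copies of $(1\otimes h)S$. The endomorphism algebra of $(1\otimes h)S$ is $L(G)\otimes L(G')$, so $z$ is standard by Lemma 5. The algebra $A/J$ comes from a smaller graph, and the claim completes the induction.

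For a general series, (L1) and the case just treated show that idempotents of $L(G)\otimes J_{\tau+1}$ are standard modulo $J_\tau$. Apply the claim and induction on $\tau$. ∎

We now describe the form that the extensions will take. Let $R$ be an algebra with identity $1_R$. Let $\Delta$ be a finite graph without sinks, and let $\mathbf d=(d_v)_{v\in\Delta^0}$ be a family of idempotents of $R$. Define $T=T(R,\Delta,\mathbf d)$ to be the unital algebra generated by $R$, the vertices of $\Delta$, and elements $x_e,y_e$ indexed by its edges, with the following relations besides those of $R$. The element $1_R$ and the vertices are orthogonal idempotents with sum $1$. Moreover, with $v^+=v+d_v$,
$$x_e=s(e)x_er(e)^+,\quad y_e=r(e)^+y_es(e),\quad y_ex_{e'}=\delta_{e,e'}r(e)^+,\quad \sum_{s(e)=v}x_ey_e=v.\qquad\textbf{[2]}$$
Clearly $T/T1_RT=L(\Delta)$.

**Lemma 7.** *i) The algebra $R$ embeds in $T$ as the corner $1_RT1_R$. Every nonzero ideal of $T$ contained in $T1_RT$ has nonzero intersection with $R$.*

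*ii) If $R$ is the Leavitt path algebra of a finite graph, then so is $T$.*

*Proof*: (i) Let $\mu$ run over the paths of positive length and a symbol $\emptyset$. Put $X_\emptyset=Y_\emptyset=d_\emptyset=1_R$. For $\mu=e_1\cdots e_n$ put
$$X_\mu=x_{e_1}\cdots x_{e_n}1_R,\qquad Y_\mu=1_Ry_{e_n}\cdots y_{e_1},\qquad d_\mu=d_{r(\mu)}.$$
The relations give $X_\mu=X_\mu d_\mu$, $Y_\mu=d_\mu Y_\mu$, $Y_\mu X_\nu=\delta_{\mu\nu}d_\mu$, $T1_R=\sum X_\mu R$, and $1_RT=\sum RY_\mu$. Hence $1_RT1_R$ is the image of $R$, and each $a\in T1_RT$ is a finite sum $\sum X_\mu(Y_\mu aX_\nu)Y_\nu$. This proves the assertion about ideals.

To see that $R$ embeds, let $T$ act on $\bigoplus_\mu d_\mu R$ as follows. The algebra $R$ acts on the summand $\emptyset$, and $v$ projects onto the summands with $s(\mu)=v$. The operator $x_e$ shifts the summand $\mu$ to $e\mu$ when $s(\mu)=r(e)$, and it maps the summand $\emptyset$ to the summand $e$ by multiplication with $d_{r(e)}$. The operator $y_e$ is the reverse shift.

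(ii) Let $R=L(\Gamma_0)$. By (K1) there are vertices $w_{vk}$ of $\Gamma_0$ and elements $a_{vk}\in d_vRw_{vk}$, $b_{vk}\in w_{vk}Rd_v$ with $\sum_ka_{vk}b_{vk}=d_v$ and $b_{vk}a_{vl}=\delta_{kl}w_{vk}$. Form $\Gamma$ from $\Delta\sqcup\Gamma_0$ by adding, for each edge $e$ of $\Delta$ and each $k$, an edge $e_k$ from $s(e)$ to $w_{r(e)k}$. The assignments
$$e\mapsto x_er(e),\quad e^*\mapsto r(e)y_e,\quad e_k\mapsto x_ea_{r(e)k},\quad e_k^*\mapsto b_{r(e)k}y_e$$
and
$$x_e\mapsto e+\sum_ke_kb_{r(e)k},\qquad y_e\mapsto e^*+\sum_ka_{r(e)k}e_k^*$$
respect the defining relations. Together with the identity on $R$ and $\Delta^0$, they give mutually inverse homomorphisms between $L(\Gamma)$ and $T$. ∎

**Lemma 8.** *Let $A$ be finitely presented and unital. Suppose that either $R=qAq$ with $q=q^2$ and $AqA=A$, or $A=T(R,\Delta,\mathbf d)$. Then $R$ is finitely presented.*

The first case is the known Morita invariance of finite presentability (see ref. 19). One argument covers both cases.

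*Proof*: Write $R$ as a direct limit of finitely presented unital algebras $R_i$. In the first case $A\cong\eta M_n(R)\eta$ for an idempotent $\eta=\operatorname{diag}(1,\eta')$, with $q$ corresponding to $e_{11}$. Lift $\eta'$, or in the second case $\mathbf d$, to idempotents over some $R_i$. This presents $A$ as a direct limit of algebras $A_i$ in which $R_i$ is the corner of the idempotent $1_{R_i}$.

Since $A$ is finitely presented, some map $A_i\to A$ has a section. After increasing $i$, the section sends $1_R$ to $1_{R_i}$, so it restricts to a section of $R_i\to R$. A retract of a finitely presented algebra is finitely presented. ∎

The main step is the following.

**Proposition 9.** *Let $I$ be a member of a layered series of a finitely presented unital algebra $A$. Suppose that $A/I\cong L(\Delta)$, where $\Delta$ is a single loop or is branching. Then $A\cong T(\theta A\theta,\Delta,\mathbf d)$ for some idempotent $\theta\in I$ and some $\mathbf d$.*

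We keep these hypotheses through Lemma 13. By Lemma 4(i), the vertices of $\Delta$ lift to orthogonal idempotents of $A$ with sum $1$. Choose lifts $e\in s(e)Ar(e)$ and $e^*\in r(e)As(e)$, again denoted by the same letters. The symbols $\gamma$ and $\gamma^*$ now stand for the corresponding products in $A$.

Call an idempotent of $I$ *balanced* if it commutes with the vertices. Lemma 4(ii), applied at each vertex, shows that every finite subset of $I$ has a balanced two-sided unit. The phrase "for large $f$" will mean for all balanced units $f$ of a suitable finite subset of $I$.

Choose a finite set $Z\subseteq I$ that contains all the elements
$$e^*e'-\delta_{e,e'}r(e),\qquad v-\sum_{s(e)=v}ee^*$$
and that generates $A$ together with the $v,e,e^*$. Let $\varepsilon$ be a balanced unit for $Z$, and adjoin it to $Z$. Then $I=AZA=A\varepsilon A$.

The space $\sum_{\mu,\nu}\mu\nu^*\varepsilon A$ is stable under left multiplication by the generators, so it equals $I$. Cancelling factors $e^*e'$ one at a time, and then arguing symmetrically, we find that for each $b\in I$ and all sufficiently long paths $\gamma$,
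$$\gamma^*b\in\sum_\nu\nu^*\varepsilon A,\qquad b\gamma\in\sum_\nu A\varepsilon\nu .\qquad\textbf{[3]}$$

Finite presentability allows us to alter the action of the edges away from a fixed idempotent of $I$.

**Lemma 10.** *There is a balanced idempotent $f$ with the following property. Let $M$ be a left $A$-module, and let $W\supseteq fM$ be a subspace stable under the vertices. Let $v$ be a vertex and let $\xi,\eta\in v(1-f)M$ be linearly independent modulo $W$. Then there is a linear map $u$ of $M$, with $u^2=1$, that fixes $W$ pointwise and exchanges $\xi$ and $\eta$, and such that:*

*i) $M$ has a second $A$-module structure $M^u$, in which $e$ acts as $ue$, $e^*$ acts as $e^*u$, and the vertices and $Z$ act as before;*

*ii) if $M_0\subseteq W$ is a submodule of $M$ with $IM_0=0$, then $M_0\cap IM^u=0$.*

*Proof*: Take the free algebra on letters for our generators. Among the relations of $A$ are those saying that the vertices are orthogonal idempotents with sum $1$, that $e=s(e)er(e)$ and $e^*=r(e)e^*s(e)$, and that the elements $e^*e'-\delta_{e,e'}r(e)$ and $v-\sum ee^*$ equal the corresponding letters of $Z$. Call these relations *basic*.

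The basic relations and $Z=0$ together define $L(\Delta)$. Since $A$ is finitely presented, it is therefore defined by the basic relations and finitely many linear combinations of words that each contain a letter of $Z$. Let $\mathcal W$ consist of the letters of $Z$ and of those subwords of these words that contain a letter of $Z$. Let $f$ be a balanced unit for the values of all words in $\mathcal W$.

Choose a linear form $\varphi$ that vanishes on $W+(1-v)M$ and has $\varphi(\xi)=1$, $\varphi(\eta)=-1$. Put $u(m)=m+\varphi(m)(\eta-\xi)$. Then $u^2=1$, the map $u$ commutes with the vertices, and $uf=fu=f$. In particular $ua=au=a$ for all $a\in fAf$.

The new operators satisfy the basic relations, because $(e^*u)(ue')=e^*e'$ and $u(v-z)u=v-z$ for $z\in Z$. A word of $\mathcal W$ that is not a letter is obtained from a shorter word of $\mathcal W$ by adding a letter at one end. Both words have values in $fAf$, so the extra factor $u$, if there is one, is absorbed. By induction every word of $\mathcal W$ acts as it did before. This proves (i).

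In (ii), $M_0$ is a submodule of $M^u$ annihilated by $Z$, and hence by $I$. Every element of $IM^u$, however, is fixed by some element of $I$. ∎

A subset of $I$ is *left bounded* if it lies in $gA$ for some idempotent $g\in I$. *Right bounded* is defined in the same way.

**Lemma 11.** *The set of all $\gamma^*\varepsilon$ is left bounded and the set of all $\varepsilon\gamma$ is right bounded, provided that, when $\Delta$ is a loop, we first exchange $e$ and $e^*$ if necessary.*

*Proof*: Put $U_0=\varepsilon A\varepsilon$ and $U_{j+1}=U_j+\sum_eeU_j+\sum_ee^*U_j$. These are finitely generated right $U_0$-modules, so they are left bounded. They are stable under the vertices, and their union is $A\varepsilon$. Take $f$ from Lemma 10. Since $f\in A\varepsilon A$, there is an $n$ with $fA\varepsilon\subseteq U_n$. Let $B=A/I$.

We apply Lemma 10 to direct sums $M$ of $A\varepsilon$ and copies of $B$, always with $W\supseteq U_n$. In this situation $U_0=\varepsilon M\subseteq IM^u$. Since $u$ fixes $U_n$, induction gives $U_n\subseteq IM^u$.

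Suppose first that $\Delta$ is branching. Let $Y_k=\sum_{|\gamma|\le k}\gamma^*U_n$ and $m=|\Delta^0|$. We claim that $Y_{m+1}=Y_m$.

If not, then $\gamma^*a\notin Y_m$ for some $a\in U_n$ and some path $\gamma$ of length $m+1$. Its initial segments $\gamma_k$ satisfy $\gamma_k^*a\in Y_k\setminus Y_{k-1}$ for $1\le k\le m+1$. Two of the vertices $r(\gamma_k)$ coincide, and every closed path in $\Delta$ has an exit. So some $v=r(\gamma_k)$ emits distinct edges $e_1,e_2$. Apply Lemma 10 with
$$M=A\varepsilon\oplus B\oplus B,\qquad M_0=0\oplus0\oplus B,\qquad W=Y_{k-1}+M_0,$$
$$\xi=((1-f)\gamma_k^*a,\,0,\,0),\qquad \eta=(0,\,e_1,\,e_2).$$
As $u$ fixes $Y_{k-1}$, we have $Y_k\subseteq IM^u$, and in particular $\xi\in IM^u$. Hence $IM^u$ contains $e_2^*u\xi=(0,0,r(e_2))$, which is a nonzero element of $M_0$. This contradiction proves the claim.

Thus all $\gamma^*\varepsilon$ lie in the left bounded set $Y_m$. The assertion about the $\varepsilon\gamma$ follows by passing to the opposite algebra.

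Now let $\Delta$ be a loop, and write $x=e$, $y=e^*$. Then $U_n=\sum_{k\le n}(x^kU_0+y^kU_0)$. Put $\xi=(1-f)x^{n+1}\varepsilon$ and $\xi'=(1-f)y^{n+1}\varepsilon$, and suppose that they are linearly independent modulo $U_n$. Apply Lemma 10 with $M=A\varepsilon\oplus B$, $M_0=B$, and $W=U_n+M_0$, exchanging $\xi$ and $\xi'+1_B$. Then $IM^u$ contains
$$yu(y^n\varepsilon)=fy^{n+1}\varepsilon+\xi'\qquad\text{and}\qquad ux(x^n\varepsilon)=fx^{n+1}\varepsilon+\xi'+1_B .$$
Since $fA\varepsilon\subseteq U_n$, it contains $1_B$, a contradiction.

So $x^{n+1}\varepsilon$ and $y^{n+1}\varepsilon$ are dependent modulo $U_n$. After exchanging $x$ and $y$ if necessary, $y^{n+1}\varepsilon\in U_n+x^{n+1}U_0$. This space is then stable under $y$, so $\{y^k\varepsilon\}$ is left bounded.

By symmetry, one of $\{\varepsilon x^k\}$ and $\{\varepsilon y^k\}$ is right bounded. In the first case we are done. In the second, let $g\in I$ be a left unit for all $y^k\varepsilon$ with $\varepsilon g=\varepsilon$. By [3], with $x$ and $y$ exchanged, the elements $gy^k$ have a common idempotent right unit $g'\in I$.

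Let $a\in(1-g')A\varepsilon$, so that $gy^ka=0$ for all $k$. By [3], $y^ka=gy^ka=0$ for large $k$. Also $\varepsilon y^ka=0$, whence $xy^{k+1}a=y^ka$ for all $k$. Therefore $a=0$. So $A\varepsilon$ is left bounded, and in particular so is $\{x^k\varepsilon\}$. Exchanging $x$ and $y$ gives the assertion. ∎

By [3] and Lemma 11, for every $b\in I$ the set $\{\gamma^*b\}$ is left bounded and the set $\{b\gamma\}$ is right bounded. Define
$$P=\{b\in A\mid\varepsilon\gamma b=0\text{ for all paths }\gamma\},\qquad P'=\{a\in A\mid a\gamma^*\varepsilon=0\text{ for all paths }\gamma\}.$$
The right ideal $P$ is stable under left multiplication by paths. The left ideal $P'$ is stable under right multiplication by the $\gamma^*$. We have $1-f\in P\cap P'$ for large $f$. Since $ZP=P'Z=0$, the rule $e^*e'=\delta_{e,e'}r(e)$ holds to the left of an element of $P$ and to the right of an element of $P'$. By [3],
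$$g\gamma b=0=a\gamma^*g\quad\text{for } g\in I,\ b\in P,\ a\in P'\text{ and all sufficiently long }\gamma.\qquad\textbf{[4]}$$

Let $\hat L$ be the Leavitt path algebra of the graph obtained by reversing the edges of $\Delta$. Denote its vertices by $\hat v$, its edges by $\hat e^*$, and their starred partners by $\hat e$. Extend the hat multiplicatively to all $\gamma$ and $\gamma^*$. Then $\hat e\,\hat e'^*=\delta_{e,e'}\widehat{s(e)}$, and $\sum_{|\gamma|=n}\hat\gamma^*\hat\gamma=1$ for every $n$. The algebra $\hat L$ is spanned by the products $\hat\mu^*\hat\nu$.

For $a\in P'\cap I$ and $b\in P\cap I$ put
$$\langle a,b\rangle=\sum_{|\gamma|\ge0}\hat\gamma\otimes a\gamma b+\sum_{|\gamma|\ge1}\hat\gamma^*\otimes a\gamma^*b\ \in\ \hat L\otimes I .$$
The sums are finite by [4]. For $g\in A$ and any path $\mu$,
$$\langle a,\mu bg\rangle=\langle a,b\rangle(\hat\mu^*\otimes g),\qquad\langle ga\mu^*,b\rangle=(\hat\mu\otimes g)\langle a,b\rangle.\qquad\textbf{[5]}$$
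It suffices to check this for vertices, where it is clear, and for edges. Both $\langle a,eb\rangle$ and $\langle a,b\rangle(\hat e^*\otimes1)$ are equal to
$$\sum_{r(\gamma)=s(e)}\hat\gamma\otimes a\gamma eb+\sum_{s(\gamma)=r(e)}\hat\gamma^*\hat e^*\otimes a\gamma^*b .$$
The second formula is symmetric.

Let $c=\sum_ib_ia_i$ with $b_i\in P\cap I$ and $a_i\in P'\cap I$, and consider the formal sum $\pi_c=\sum_\gamma\gamma c\gamma^*$. By [4], the products $\pi_cg$ and $g\pi_c$ are finite sums for every $g\in I$.

**Lemma 12.** *For large $f$ and all $a\in I(1-f)$, $b\in(1-f)I$,*
$$\sum_i\langle a,b_i\rangle\langle a_i,b\rangle=\sum_{|\mu|\ge0}\hat\mu\otimes a\mu\pi_cb+\sum_{|\nu|\ge1}\hat\nu^*\otimes a\pi_c\nu^*b .$$

*Proof*: A large $f$ is a left unit for all $\gamma^*b_i$ and a right unit for all $a_i\gamma$. Thus $a\gamma^*b_i=a_i\gamma b=0$ for all $\gamma$, and the left side equals $\sum_{\mu,\nu}\hat\mu\hat\nu^*\otimes a\mu c\nu^*b$. The product $\hat\mu\hat\nu^*$ is $\hat\mu'$ if $\mu=\mu'\nu$, is $\hat\nu'^*$ if $\nu=\nu'\mu$, and is zero otherwise. Collecting terms gives the formula. ∎

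Put $\Phi(a)=\sum_eeae^*$ for $a\in A$.

**Lemma 13.** *There are idempotents $c\in I$ and $p\in1+I$, commuting with the vertices, such that $pc=cp=c$, $\Phi(p)=p-c$, and $\varepsilon p=p\varepsilon=0$.*

*Proof*: We first construct an idempotent of $\hat L\otimes I$. Choose a balanced $f_0$ with $1-f_0\in P\cap P'$, and then a balanced unit $f_1$ for $f_0$ and all $e^*f_0$. Put $p_0=1-f_1$ and $c_0=p_0-\Phi(p_0)$. Then $p_0\in P\cap P'$, $c_0\in P\cap I$, and $c_0f_0=0$. Multiplying a unit for $c_0$ on the right by $1-f_0$, we get $h\in P'\cap I$ with $c_0=c_0h$.

The partial sums of $\pi_{c_0}$ telescope:
$$\sum_{|\gamma|<n}\gamma c_0\gamma^*=p_0-\sum_{|\gamma|=n}\gamma p_0\gamma^* .$$
By [4], $\pi_{c_0}$ therefore acts on both sides of $I$ as $p_0$. So Lemma 12 gives
$$\langle a,c_0\rangle\langle h,b\rangle=\langle a,b\rangle\qquad\textbf{[6]}$$
for $a\in I(1-f)$, $b\in(1-f)I$, and large $f$.

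In fact [6] holds for all $a\in P'\cap I$ and $b\in P\cap I$. By [4] it holds for $a\mu^*$ and $\nu b$, where $\mu,\nu$ are any paths of a fixed large length. By [5], the difference of its two sides is then annihilated by every $\hat\mu$ on the left together with every $\hat\nu^*$ on the right. Since $\sum\hat\mu^*\hat\mu=1$, that difference is zero. In particular $z=\langle h,c_0\rangle$ is an idempotent.

Next we construct $c$. By Lemma 6, $z$ has a decomposition [1] with $z_i=\hat v_i\otimes q_i$. Replace each pair $\alpha_i,\beta_i$ by the pairs $\alpha_i(\hat\gamma^*\otimes1)$, $(\hat\gamma\otimes1)\beta_i$, where $\gamma$ runs over the paths of length $n$ ending at $v_i$. This is again a decomposition of type [1]. For large $n$ its elements have the form
$$\alpha_i=\sum_{s(\mu)=v_i}\hat\mu^*\otimes g_{i\mu},\qquad\beta_i=\sum_{s(\mu)=v_i}\hat\mu\otimes g_{i\mu}',\qquad g_{i\mu}\in Aq_i,\quad g'_{i\mu}\in q_iA.$$
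Put $b_i=\sum_\mu\mu c_0g_{i\mu}\in P\cap I$ and $a_i=\sum_\mu g'_{i\mu}h\mu^*\in P'\cap I$. By [5],
$$\langle a,b_i\rangle=\langle a,c_0\rangle\alpha_i,\qquad\langle a_i,b\rangle=\beta_i\langle h,b\rangle .$$
Together with [1] and [6] this gives
$$\langle a_i,b_j\rangle=\beta_iz\alpha_j=\delta_{ij}\hat v_i\otimes q_i,\qquad\sum_i\langle a,b_i\rangle\langle a_i,b\rangle=\langle a,b\rangle.\qquad\textbf{[7]}$$

Compare coefficients in the first identity, using (K1). We get $a_ib_j=\delta_{ij}q_i$, and $a_i\gamma b_j=a_i\gamma^*b_j=0$ for $|\gamma|\ge1$. Since $b_i=v_ib_iq_i$ and $a_i=q_ia_iv_i$, the element $c=\sum b_ia_i$ is an idempotent of $P\cap P'\cap I$ that commutes with the vertices. Moreover,
$$c\gamma^*\mu c=\delta_{\gamma,\mu}\,r(\gamma)c\quad\text{for all paths }\gamma,\mu.\qquad\textbf{[8]}$$

It remains to construct $p$. Compare the coefficients of the vertices in Lemma 12 and in the second identity of [7]. For a large $f$ we get $a\pi_cb=ab$ for all $a\in I(1-f)$ and $b\in(1-f)I$. Since $I$ has local units, it follows that $(1-f)\pi_c(1-f)g=(1-f)g$ for all $g\in I$. Hence the element
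$$p=(1-f)+f\pi_c+(1-f)(\pi_cf)\in1+I$$
satisfies $pg=\pi_cg$ for all $g\in I$. It then also satisfies $gp=g\pi_c$.

By [8] we have $p\mu c=\mu c$ and $cp=c$. Also $\varepsilon p=p\varepsilon=0$, because $c\in P\cap P'$. Each of the identities $p^2=p$, $pv=vp$, and $\Phi(p)=p-c$ holds modulo $I$. By the definition of $\pi_c$, each also holds after right multiplication by any element of $I$. As $I$ has local units, all three hold in $A$. ∎

*Proof of Proposition 9*: Put $\theta=1-p+c\in I$ and $R=\theta A\theta$, and set
$$v'=v(p-c),\qquad d_v=vc,\qquad x_e=ep,\qquad y_e=pe^*.$$
The idempotents $\theta$ and $v'$ are orthogonal with sum $1$, and $v'+d_v=vp$. Since $Zp=pZ=0$ and $\Phi(p)=p-c$, relations [2] hold with $v'$ in place of $v$. We obtain a homomorphism $\psi:T(R,\Delta,\mathbf d)\to A$.

It is surjective. Indeed, $Z\subseteq\varepsilon A\varepsilon\subseteq R$ and $v-v'=v\theta\in R$. Further,
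$$(1-\theta)e(1-p)=\Phi(p)e(1-p)=ep(1-p)=0,$$
so $e-x_e=e(1-p)\in R$. Symmetrically, $e^*-y_e\in R$.

The composite of $\psi$ with $A\to L(\Delta)$ is the quotient map by $T1_RT$. Hence $\ker\psi\subseteq T1_RT$. Since $\psi$ is injective on $R$, Lemma 7(i) gives $\ker\psi=0$. ∎

*Proof of Theorem 2*: We prove the assertion for every finitely presented unital algebra $A\neq0$ with a layered series. The least $\lambda$ with $J_\lambda=A$ is a successor ordinal. The top factor $\bar A=A/J_{\lambda-1}$ is finitely generated, so by (L1) it is the Leavitt path algebra of a finite graph. Let $m$ be the number of its ideals generated by idempotents. We use induction on the pair $(\lambda,m)$, ordered lexicographically.

Choose a maximal proper hereditary saturated set in the graph of $\bar A$, and let $I\supseteq J_{\lambda-1}$ be the corresponding ideal of $A$. By (K1), inserting $I$ keeps the series layered.

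The induction hypothesis applies to every nonzero finitely presented corner $\theta A\theta$ with $\theta\in I$. Indeed, the ideals $\theta J_\tau\theta$ form a layered series by Lemma 4(iii). If this series is not shorter, its top factor is a corner of $\bar A$. The map $\mathfrak a\mapsto\bar A\mathfrak a\bar A$ then embeds the idempotent-generated ideals of that corner among those of $\bar A$, and it misses $\bar A$ itself.

The graph of $A/I$ has no nontrivial hereditary saturated subsets. Take a strongly connected component that no edge leaves. Let $\bar q$ be the sum of its vertices, or just one of them if the component is a cycle. Then $\bar q$ generates $A/I$ as an ideal, and $\bar q(A/I)\bar q\cong L(\Delta)$, where $\Delta$ is a point, a single loop, or branching.

Lift $\bar q$ to an idempotent $q$. We have $1-q\in AqA+a$ for some $a\in(1-q)I(1-q)$. Choose an idempotent unit $k\in(1-q)I(1-q)$ for $a$. Then $q+k$ generates $A$ as an ideal. By Lemma 8, the corner $A'=(q+k)A(q+k)$ is finitely presented. By Lemma 4(iii), $I'=I\cap A'$ belongs to a layered series of $A'$, and $A'/I'\cong L(\Delta)$.

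If $\Delta$ is a point, then $A'$ is generated by its identity and a finite subset of $I'$. Let $\theta\in I'$ be an idempotent unit for that subset. Then $A'\cong F\times\theta A\theta$, and $\theta A\theta$ is finitely presented. Otherwise Proposition 9 gives $A'\cong T(\theta A\theta,\Delta,\mathbf d)$ with $\theta\in I'$, and $\theta A\theta$ is finitely presented by Lemma 8.

In both cases $\theta A\theta$ is the Leavitt path algebra of a finite graph, by induction. So is $A'$, by adding an isolated vertex or by Lemma 7(ii). Finally, $A$ is the endomorphism algebra of a finitely generated projective $A'$-module, so (K2) gives $A\cong L(\Gamma)$.

By Lemma 4(ii) each $J_\tau$ is generated by idempotents. By (K1) it has the form $I(H)$. ∎

*Proof of Theorem 1*: The implication (i)⇒(ii) is Theorem 1 of ref. 4, together with the defining presentation of $L(\Gamma)$.

Assume (ii). The algebra $M_\Lambda(F)$ is the Leavitt path algebra of a star whose edges point to its center. Adding a loop at the center gives $M_\Lambda(F[t^{-1},t])$, and disjoint unions give direct sums. So $A\cong L(\Gamma)$ with $\Gamma$ finite, by Theorem 2.

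Suppose that two distinct cycles $\gamma_1,\gamma_2$ are based at a vertex $v$. Then $\gamma_i^*\gamma_j=\delta_{ij}v$. Take $\tau$ with $v\in J_{\tau+1}\setminus J_\tau$. The images of $v,\gamma_i,\gamma_i^*$ modulo $J_\tau$ lie in a finite sum of finite matrix algebras over commutative domains. In each summand we get $2\operatorname{rank}v\le\operatorname{rank}v$, so the image of $v$ is zero, a contradiction. Hence the cycles of $\Gamma$ are disjoint, and $A$ has polynomial growth by ref. 3. ∎

Here is the example promised in Remark 1. Let $A$ be the algebra of $\mathbb Z\times\mathbb Z$ matrices generated by the bilateral shift $x$, its inverse $y$, and the matrix unit $\varepsilon=e_{00}$. It has quadratic growth, it contains the ideal $M_{\mathbb Z}(F)$, and the quotient is $F[t^{-1},t]$. Neither $\{x^k\varepsilon\}$ nor $\{y^k\varepsilon\}$ is left bounded. By Lemma 11, $A$ is not finitely presented, so it is not the Leavitt path algebra of a finite graph.

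We turn to the splitting criterion.

*Proof of Theorem 3*: Write $L=L(\Gamma)$ and $I=I(H)$. By (K1), the equivalence classes of idempotent matrices over $I$ form the monoid $M_H$. Put
$$f_n=\sum_{w\in H}w+\sum_\mu\mu\mu^*,$$
where $\mu$ runs over the paths of length $1,\dots,n$ whose last edge goes from $Q$ to $H$. These idempotents increase, commute with the vertices, and are local units for $I$. For $v\in Q$, the class of $v(f_{n+1}-f_n)$ is $(N^n\mathbf b)_v$. Thus the right side of the second equation in the theorem is the class of $f_n$.

Below, $e$ denotes an edge of $Q$. A sink of $Q$ is a sink of $\Gamma$, because $H$ is saturated. For a nonsink $v\in Q$ we have
$$f_{n+1}e=ef_n,\qquad e^*f_{n+1}=f_ne^*,\qquad\sum_{s(e)=v}e(1-f_n)e^*=v(1-f_{n+1}).\qquad\textbf{[9]}$$

Let $\sigma$ be a splitting. Choose $n$ so that $\sigma(a)-a\in f_nLf_n$ for each generator $a$ of $L(Q)$. Then $\sigma(v)=v(1-f_n)+\xi_v$, where the $\xi_v$ are orthogonal idempotents of $f_nLf_n$. Their classes $\mathbf x_v$ satisfy the second equation for some $y$. For a nonsink $v$, [9] gives
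$$\sigma(v)=\sum_{s(e)=v}\sigma(e)\sigma(r(e))\sigma(e^*)=v(1-f_{n+1})+\sum_{s(e)=v}\sigma(e)\xi_{r(e)}\sigma(e^*).$$
So $\eta_v=\xi_v+v(f_{n+1}-f_n)$ is an orthogonal sum of idempotents equivalent to the $\xi_{r(e)}$. This is the first equation.

Conversely, the second equation provides orthogonal idempotents $\xi_v\in f_nLf_n$ of classes $\mathbf x_v$. Define $\eta_v$ as above. The first equation provides elements $a_e\in\eta_{s(e)}L\xi_{r(e)}$ and $b_e\in\xi_{r(e)}L\eta_{s(e)}$ with $b_ea_{e'}=\delta_{e,e'}\xi_{r(e)}$ and $\sum_{s(e)=v}a_eb_e=\eta_v$. By [9], the elements
$$\sigma(v)=v(1-f_n)+\xi_v,\qquad\sigma(e)=e(1-f_n)+a_e,\qquad\sigma(e^*)=(1-f_n)e^*+b_e$$
satisfy the relations of $L(Q)$. They are congruent to $v,e,e^*$ modulo $I$, so they define a splitting. ∎

---

1. Abrams G, Aranda Pino G (2005) The Leavitt path algebra of a graph. *J Algebra* 293(2):319–334.
2. Ara P, Moreno MA, Pardo E (2007) Nonstable K-theory for graph algebras. *Algebr Represent Theory* 10(2):157–178.
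3. Alahmadi A, Alsulami H, Jain SK, Zelmanov E (2012) Leavitt path algebras of finite Gelfand–Kirillov dimension. *J Algebra Appl* 11(6).
4. Alahmedi A, Alsulami H, Jain S, Zelmanov EI (2013) Structure of Leavitt path algebras of polynomial growth. *Proc Natl Acad Sci USA* 110; arXiv:1401.2140.
5. Koç A, Özaydın M (2022) Classification of Leavitt path algebras with Gelfand–Kirillov dimension < 4 up to Morita equivalence. arXiv:2208.06357.
6. Bossaller DP (2020) Ideal extensions and directly infinite algebras. arXiv:2009.04055.
7. Eilers S, Gabe J, Katsura T, Ruiz E, Tomforde M (2018) The extension problem for graph C*-algebras. arXiv:1810.12147.
8. Tomforde M (2001) Computing Ext for graph algebras. arXiv:math/0103055.
9. Bieri R, Strebel R (1978) Almost finitely presented soluble groups. *Comment Math Helv* 53:258–278.
10. Kaminker J, Putnam I (1997) K-theoretic duality for shifts of finite type. *Commun Math Phys* 187:509–522.
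11. Abrams G, Ara P, Siles Molina M (2017) *Leavitt Path Algebras*. Lecture Notes in Mathematics 2191 (Springer, London).
12. Abrams G, Nam TG (2019) Corners of Leavitt path algebras of finite graphs are Leavitt path algebras. arXiv:1902.03641.
13. Ara P, Goodearl KR (2012) Leavitt path algebras of separated graphs. *J Reine Angew Math* 669:165–224.
14. Hazrat R, Vaš L (2016) Baer and Baer \*-ring characterizations of Leavitt path algebras. arXiv:1606.05692.
15. Swan RG (1978) Projective modules over Laurent polynomial rings. *Trans AMS* 237:111–120.
16. Ara P, Brustenga M, Cortiñas G (2009) K-theory of Leavitt path algebras. *Münster J Math* 2; arXiv:0903.0056.
17. Ara P, Cortiñas G (2013) Tensor products of Leavitt path algebras. *Proc AMS* 141; arXiv:1108.0352.
18. Ara P, Goodearl KR, Pardo E (2002) K₀ of purely infinite simple regular rings. *K-Theory* 26:69–100.
19. Alahmadi A, Alsulami H, Zelmanov E (2018) On the Morita equivalence class of a finitely presented algebra. arXiv:1806.00629.
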